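\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\sfh}{\mathsf{h}}
\newcommand{\sfv}{\mathsf{v}}
\newcommand{\sfX}{\mathsf{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\avg}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Gi}{Gi}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\artanh}{artanh}

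\title{Exact radiation spectrum from scattering on multiple impulsive waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The radiation from a charge crossing a random sequence of electromagnetic shockwaves was recently studied by Adamo, Ilderton and Kingham in the Bethe-Heitler and Landau-Pomeranchuk-Migdal (LPM) limits. For impulsive plane waves and massive probes they reported an exponentially suppressed spectrum. In this paper we solve the impulsive wave problem exactly, for scalar and Dirac probes, at all values of the mass, kick strength, mean free path and photon momentum fraction. For any finite number of waves the spectrum is a finite sum of logarithms, and for an infinite train the radiation density is a single integral of two Bessel functions. The exact density is not exponentially suppressed. We derive its uniform asymptotic form, which is the constant crossed field rate plus a shot-noise term built from the Scorer function; the latter has a power-law tail which overtakes the exponential. We also prove two-sided bounds on the spectrum, relative to the Bethe-Heitler result, which hold for every shock profile, every number of shocks and every probability density of separations.
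\end{abstract}

\section{Introduction}

A charge which is deflected many times does not radiate the sum of what it would radiate at each deflection. The incoherent sum of Bethe and Heitler (BH)~\cite{BH} is adequate when a photon has time to form between one collision and the next. Otherwise the emissions interfere, which in ordinary matter leads to the Landau-Pomeranchuk-Migdal (LPM) suppression~\cite{LP,Migdal}. In modern treatments the spectrum is governed by an integral equation, or by a two-dimensional Schr\"odinger problem with an imaginary potential~\cite{BDMPS,Zakharov,BK}. This is solvable when the collisions are replaced by diffusion, as in Migdal's work. When they are kept discrete, one generally relies on limits, expansions or numerics.

Adamo, Ilderton and Kingham~\cite{AIK} have recently recast the problem in strong-field QED, modelling the scatterers as null shockwaves on which the emission amplitude is known exactly. Besides recovering the standard results for radially symmetric sources, they considered a new system: an infinite train of identical impulsive plane waves (IPWs) with exponentially distributed separations. Its radiation density is proportional to a function $F(\kappa,\gamma)$, where $\kappa$ and $\gamma$ are the squared kick and squared probe mass in units defined below. They obtained $F\simeq\log\kappa$ at large $\kappa$, a $\kappa^{1/3}$ law for massless probes at small $\kappa$, and
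\be\label{AIK-exp}
F\simeq\sqrt{\frac{\pi}{8}}\,(\gamma\kappa)^{1/4}\exp\!\left[-\frac43\,\frac{\gamma^{3/2}}{\kappa^{1/2}}\right]
\ee
for massive probes with $\kappa\ll1$ and $\kappa\ll\gamma$. The small $\kappa$ results resembled the rate in a constant crossed field (CCF), but with different numerical prefactors. The density between the limits and the effects of finite train length were left open. (The angular integrand was expressed through hypergeometric functions in~\cite{AIK}, but not integrated.) Earlier, Ilderton had treated one IPW in closed form, and two IPWs of opposite sign~\cite{Ilderton}.

In this paper we evaluate the spectrum exactly, for spin $0$ and spin $\tfrac12$. For $N$ waves it is a finite sum of logarithms with algebraic coefficients. For the infinite train we find, with $M=\gamma+\im$,
\be\label{headline}
F(\kappa,\gamma)=4\int_0^\infty\!\ud t\,\Imag\left[\sqrt{M}\,\big(M-\im\cos\sqrt\kappa\,t\big)\,K_1\big(2\sqrt M\,t\big)\,I_0\!\left(4\sqrt{\frac{\im}{\kappa}}\,\sin\frac{\sqrt\kappa\,t}{2}\right)\right]
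\ee
for all $\kappa>0$ and $\gamma\geq0$. Here and below, `exact' means to all orders in the background, for tree-level emission of one photon.

This solution changes the physical picture. As $\kappa\to0$ at fixed $\gamma>0$ it behaves as $\kappa/(3\gamma)$, which is the BH value, so \eqref{AIK-exp} is not the asymptotic form of the density. We show that for small $\kappa$, uniformly in $\gamma$, the density is the sum of two terms. The first is precisely the CCF rate, prefactor included, and \eqref{AIK-exp} is its tail. The second is due to the randomness of the train and decays only as a power. A decomposition of this kind, also involving the Scorer function, is familiar from the work of Baier, Katkov and Strakhovenko on isotropic scattering in matter with an external field~\cite{BKS,BKcrystal}. The function found here is different from theirs, and is extracted from \eqref{headline} with an error bound.

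We begin in Sec.~\ref{sec:general} with arbitrary shock profiles, for which we bound the spectrum from both sides and reduce it to scalar one-loop integrals. The lower bound rules out \eqref{AIK-exp} independently of the exact solution. The integrals are evaluated for IPWs in Sec.~\ref{sec:IPW}, and limits are analysed in Sec.~\ref{sec:limits}. Conclusions are in Sec.~\ref{sec:concs}, and the remaining error estimates in Appendix~\ref{app}.

\subsection*{Conventions and notation}
We adopt the lightfront conventions of~\cite{AIK}: $x^-=n\cdot x$ is lightfront time and sans-serif letters are transverse 2-vectors. The probe has mass $m$ and initial momentum $p$, the photon has momentum $\ell$, and $s=\ell_+/p_+\in(0,1)$. Multivalued functions take their principal branches, $\omega:=\e^{\im\pi/4}$, and special functions are as in~\cite{DLMF}.

\section{Radiation from multiple shocks}\label{sec:general}

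The background is a sequence of $N$ shocks at lightfront times $y_1<\dots<y_N$,
\be
A_\mu=-n_\mu\sum_{j=1}^N\delta(x^--y_j)\,\Phi_j(x^\perp)\,.
\ee
After averaging over their transverse positions, shocks with a common profile impart independent momentum transfers $\sfc_j$, drawn from a distribution fixed by that profile~\cite{AIK}. The separations $T_j=y_{j+1}-y_j$ are independent and identically distributed with mean $\lambda$. We write $\langle\,\cdot\,\rangle_T$ for the average over separations, and $\avg{\,\cdot\,}$ when the kicks are averaged too. We take $m>0$ until Sec.~\ref{sec:density}.

\subsection{Photon emission spectrum}

Introduce the dimensionless quantities
\be
\nu=\frac{\lambda}{2p_+}\frac{s}{1-s}\,,\quad \gamma=\nu m^2\,,\quad \sfh_j=\sqrt\nu\,\sfc_j\,,\quad \sfv_n=\sfv+\sfh_1+\dots+\sfh_n\,,\quad D_n=\sfv_n^2+\gamma\,,
\ee
where the scale factor $\nu$ has dimensions of inverse mass squared and $\sfv$ is the rescaled emission angle. Let the phases $\varphi_n$ obey $\varphi_{n+1}-\varphi_n=T_nD_n/\lambda$, and set
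\be\label{XY}
\sfX=\sum_{n=1}^N\left(\frac{\sfv_n}{D_n}-\frac{\sfv_{n-1}}{D_{n-1}}\right)\e^{\im\varphi_n}\,,\qquad
Y=\sum_{n=1}^N\left(\frac{\sqrt\gamma}{D_n}-\frac{\sqrt\gamma}{D_{n-1}}\right)\e^{\im\varphi_n}\,,
\ee
\be\label{FHN}
\cF_N=\int\frac{\ud^2\sfv}{2\pi}\,\avg{|\sfX|^2}\,,\qquad \cH_N=\int\frac{\ud^2\sfv}{2\pi}\,\avg{|\sfX|^2+|Y|^2}\,.
\ee
The spectrum of an unpolarised probe of spin $\sigma\in\{0,\tfrac12\}$ is then
\be\label{spectrum}
s\,\frac{\ud\avg{\mathbb P}}{\ud s}=\frac{2\alpha}{\pi}\Big[(1-s)\,\cF_N+\sigma s^2\,\cH_N\Big]\,.
\ee
For $\sigma=0$ this is the finite $N$ result of~\cite[Sec.~3.3]{AIK} in rescaled variables, which we take as our starting point.

The case $\sigma=\tfrac12$ follows from two standard facts. First, a shock multiplies the dynamical components of a Dirac field by the same phase as it does a scalar, preserving lightfront helicity~\cite{BKSoper}. Hence only the emission vertex changes. Second, in the lightfront helicity basis~\cite{LB}, the scalar vertex $\varepsilon_\perp\cdot\sfv_n$ is multiplied by $(1-s)^{\mp1/2}$ if the probe keeps its helicity, according as the photon helicity has the same or the opposite sign. If the probe helicity flips, the vertex is replaced by the constant $\pm s\sqrt{\gamma/(2(1-s))}$, and only one photon helicity contributes. Summing and averaging over helicities turns $(1-s)|\sfX|^2$ into $\tfrac12[1+(1-s)^2]|\sfX|^2+\tfrac12s^2|Y|^2$, which gives \eqref{spectrum}. For a single IPW this agrees with~\cite[Eq.~(19)]{Ilderton}.

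The radiation density is the spectrum per unit lightfront length of a long train:
\be\label{density}
s\,\frac{\ud^2\avg{\mathbb P}}{\ud x^-\ud s}=\frac{2\alpha}{\pi\lambda}\Big[(1-s)\,F+\sigma s^2H\Big]\,,\qquad F=\lim_{N\to\infty}\frac{\cF_N}{N}\,,\quad H=\lim_{N\to\infty}\frac{\cH_N}{N}\,.
\ee

\subsection{Bounds for arbitrary profiles}

Before computing anything, we ask how far interference can move $\cF_N$ from its BH value $N\cF_1$. Define
\be
\phi_n=\big\langle\e^{\im T_nD_n/\lambda}\big\rangle_T\,,\qquad \rho=\sup_{\theta\geq\gamma}\big|\big\langle\e^{\im T_1\theta/\lambda}\big\rangle_T\big|\,,
\ee
so that $|\phi_n|\leq\rho$. Whenever the separations have a probability density, $\rho<1$: their characteristic function is then continuous, of modulus below one away from the origin, and vanishes at infinity.

Fix $\sfv$ and the kicks. Each component of \eqref{XY} has the form $\sum_nC_n\e^{\im\varphi_n}$, where $C=(C_1,\dots,C_N)$ does not depend on the separations. Let $\mathbb T$ be the weighted shift $(\mathbb TC)_n=\phi_nC_{n+1}$, $(\mathbb TC)_N=0$. It is nilpotent and has norm at most $\rho$. Writing $C=(1-\mathbb T)G$, independence of the separations gives
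\be
\Big\langle\Big|\sum_nC_n\e^{\im\varphi_n}\Big|^2\Big\rangle_T=\Real\Big[C^\dagger\Big(1+2\sum_{k\geq1}\mathbb T^k\Big)C\Big]=\Real\big[C^\dagger(1+\mathbb T)G\big]=\|G\|^2-\|\mathbb TG\|^2\,.
\ee
Now $\|C\|$ lies between $\|G\|-\|\mathbb TG\|$ and $\|G\|+\|\mathbb TG\|$, while $\|\mathbb TG\|\leq\rho\|G\|$. The ratio of this average to $\|C\|^2$ therefore lies between $(1-\rho)/(1+\rho)$ and its inverse; this is the operator version of Harnack's inequality. Summing over components, integrating over $\sfv$ and averaging over kicks, we conclude that
\be\label{bounds}
\frac{1-\rho}{1+\rho}\,N\cF_1\;\leq\;\cF_N\;\leq\;\frac{1+\rho}{1-\rho}\,N\cF_1\,,
\ee
and likewise for $\cH_N$. The constants depend neither on $N$ nor on the shock profile.

For IPWs all kicks are equal, $\sfc_j=\sfa$, and we put $\kappa=\nu\,\sfa^2$ and $\xi=|\sfa|/m=\sqrt{\kappa/\gamma}$. The single-kick spectrum is the familiar function
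\be\label{F1}
\cF_1(\xi)=\frac{2(2+\xi^2)}{\xi\sqrt{4+\xi^2}}\arsinh\frac\xi2-1=\frac{\xi^2}{3}-\frac{\xi^4}{20}+O(\xi^6)\,.
\ee
Exponentially distributed separations have $\rho=(1+\gamma^2)^{-1/2}$, and so
\be\label{lower}
\frac{\cF_N}{N}\geq\frac{\sqrt{1+\gamma^2}-1}{\sqrt{1+\gamma^2}+1}\;\cF_1\big(\sqrt{\kappa/\gamma}\big)\qquad\text{for every }N\,.
\ee
At fixed $\gamma$ the right hand side vanishes only linearly in $\kappa$, which is incompatible with \eqref{AIK-exp}.

\subsection{Averaging over separations}

From now on the separations are exponentially distributed, as in~\cite{AIK}. Define
\be
Q_n=\sfv_n^2+M_n\,,\qquad M_0=M_N=\gamma\,,\qquad M_n=M=\gamma+\im\quad(0<n<N)\,.
\ee
Then $\phi_n=\im/Q_n$ for $0<n<N$. With the convention $\phi_0=\phi_N=0$, we have $1-\phi_n=D_n/Q_n$ for all $n$.

Both $Y$ and the 3-vector $(\sfX,Y)$ can be rearranged as $Z=\sum_{n=0}^Nd_nU_n/D_n$, with $U_n=\sqrt\gamma$ and $U_n=(\sfv_n,\sqrt\gamma)$ respectively. Here $d_n=\e^{\im\varphi_n}-\e^{\im\varphi_{n+1}}$, and the undefined exponentials $\e^{\im\varphi_0}$ and $\e^{\im\varphi_{N+1}}$ are to be dropped. For $j<k$,
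\be
\langle\bar d_j\,d_k\rangle_T=-(1-\phi_j)\,\phi_{j+1}\cdots\phi_{k-1}\,(1-\phi_k)=-\frac{\im^{k-j-1}D_jD_k}{Q_j\cdots Q_k}\,.
\ee
The diagonal averages $\langle|d_n|^2\rangle_T$ equal $1$ at the two ends and $2D_n^2/(1+D_n^2)$ otherwise. Thus
\be\label{Zsq}
\langle|Z|^2\rangle_T=\frac{U_0^2}{D_0^2}+\frac{U_N^2}{D_N^2}+\sum_{n=1}^{N-1}\frac{2U_n^2}{1+D_n^2}-2\Imag\sum_{0\leq j<k\leq N}\frac{\im^{k-j}\,U_j\cdot U_k}{Q_j\cdots Q_k}\,.
\ee
For the 3-vector, $U_n^2=D_n$ and $2U_j\cdot U_k=D_j+D_k-(\sfv_k-\sfv_j)^2$. The terms containing $D_j$ telescope, because $\sum_{j<k}(1-\phi_j)\phi_{j+1}\cdots\phi_{k-1}=1$, and contribute $-\Real\sum_{k=1}^NQ_k^{-1}$. In the same way those containing $D_k$ contribute $-\Real\sum_{j=0}^{N-1}Q_j^{-1}$. Together they cancel the diagonal terms of \eqref{Zsq}, point by point in $\sfv$.

Every surviving term is absolutely integrable, as is every term of \eqref{Zsq} for $U_n=\sqrt\gamma$. In terms of the two-dimensional one-loop integrals
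\be
L_{jk}=\int\frac{\ud^2\sfv}{\pi}\,\frac{1}{Q_j\,Q_{j+1}\cdots Q_k}\,,
\ee
we obtain, for any given sequence of kicks,
\be\label{loops}
\begin{split}
\cH_N&=\frac12\Imag\sum_{0\leq j<k\leq N}\im^{k-j}\,(\sfv_k-\sfv_j)^2\,L_{jk}\,,\\
\cF_N&=\cH_N-1-(N-1)\,\gamma\arccot\gamma+\gamma\Imag\sum_{0\leq j<k\leq N}\im^{k-j}L_{jk}\,.
\end{split}
\ee
For a general profile these expressions must still be averaged over the kicks.

\section{Impulsive plane waves}\label{sec:IPW}

An IPW has $e\Phi=a_\perp x^\perp$, so there is no kick average left to perform. We choose axes such that $\sfv_n=(v_1+n\sqrt\kappa,\,v_2)$.

\subsection{Finite trains}

One-loop integrals in two dimensions are known to reduce to two-point integrals~\cite{KT}. For equally spaced collinear momenta the reduction is very simple. Regard the $Q_l$ with $j\leq l\leq k$ as affine functions of two independent complex variables, $\sfv^2$ and $v_1$. Each pair $Q_a,Q_b$ has a unique common zero, at which $Q_l$ takes the value
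\be
\Delta^{ab}_l=\kappa\,(l-a)(l-b)+M_l-\frac{(b-l)M_a+(l-a)M_b}{b-a}\,.
\ee
For $l\neq a,b$ this is non-zero, since its real part is $\kappa(l-a)(l-b)$.

With $n=k-j$, the polynomial $\prod_{l\neq a,b}Q_l/\Delta_l^{ab}$ has degree $n-1$. It equals $1$ at the zero labelled by $(a,b)$ and vanishes at all the others. These $n(n+1)/2$ polynomials are therefore a Lagrange basis for polynomials of degree at most $n-1$ in two variables, and they sum to $1$. Dividing this identity by $Q_j\cdots Q_k$ and integrating,
\be\label{reduction}
L_{jk}=\sum_{j\leq a<b\leq k}B_{ab}\prod_{\substack{l=j\\ l\neq a,b}}^k\frac1{\Delta_l^{ab}}\,.
\ee
The two-point integral follows from a Feynman parameter:
\be\label{bubble}
B_{ab}=\int\frac{\ud^2\sfv}{\pi\,Q_aQ_b}=\int_0^\infty\!\frac{\ud u}{M_au^2+\Sigma u+M_b}=\frac2\Omega\artanh\frac\Omega\Sigma\,,
\ee
where $\Sigma=M_a+M_b+(b-a)^2\kappa$ and $\Omega^2=\Sigma^2-4M_aM_b$. Equations \eqref{loops}, \eqref{reduction} and \eqref{bubble} give the spectrum in elementary closed form for every $N$. At $N=1$ they return \eqref{F1}.

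The finite train has the correct soft behaviour. After rescaling $\sfv\to\sqrt\gamma\,\sfv$ in \eqref{FHN}, the only dependence on $s$ is in the phase differences, which vanish as $s\to0$. The sum \eqref{XY} then telescopes, and dominated convergence gives $\cF_N\to\cF_1(N\xi)$. This is Weinberg's soft factor~\cite{Weinberg} for the total kick $N\sfa$.

\subsection{Radiation density}\label{sec:density}

The long train is governed by the integrals $L_{jk}$ with $0<j<k<N$. These depend only on $n=k-j$, and we call them $L_n$. Setting $\mu=\sqrt{v_2^2+M}$ and shifting $v_1$,
\be
L_n=\int_{-\infty}^\infty\frac{\ud v_2}{\pi}\,k_n\,,\qquad k_n=\int_{-\infty}^\infty\!\ud u\;\Pi\,,\qquad \Pi=\prod_{j=0}^n\frac1{P_j}\,,\qquad P_j=\Big(u+\big(j-\tfrac n2\big)\sqrt\kappa\Big)^2+\mu^2\,.
\ee
The key observation is that $k_n$ obeys a first-order recurrence in $n$. The functions $P_n\Pi$ and $P_0\Pi$ both integrate to $k_{n-1}$, and they are symmetric about $u=\sqrt\kappa/2$ and $u=-\sqrt\kappa/2$ respectively. Since $P_n-P_0=2n\sqrt\kappa\,u$, it follows that
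\be
2n\sqrt\kappa\int\!\ud u\,u^2\,\Pi=\int\!\ud u\,u\,(P_n-P_0)\,\Pi=\sqrt\kappa\;k_{n-1}\,.
\ee
(For $n=1$ the two terms in the middle are separately principal values, which are unaffected by a shift of $u$.) On the other hand, integrating $P_0+P_n=2u^2+2\mu^2+n^2\kappa/2$ against $\Pi$ gives
\be
k_{n-1}=\frac{k_{n-1}}{2n}+\Big(\mu^2+\frac{n^2\kappa}{4}\Big)k_n\,.
\ee
Starting from $k_0=\pi/\mu$, we find
\be\label{product}
L_n=\binom{2n}{n}\int_{-\infty}^\infty\frac{\ud v_2}{\mu}\,\prod_{j=1}^n\frac{1}{4\mu^2+j^2\kappa}\,.
\ee

This formula controls the large $N$ limit. It holds equally with $M$ replaced by $\gamma$, in which case $L_1\leq1/\gamma$. Since $|Q_l|\geq D_l$, all the loop integrals, including those which touch the ends of the train, satisfy
\be\label{factorial}
|L_{jk}|\leq\frac{\kappa}{2\gamma}\,\frac{(4/\kappa)^n}{(n!)^2}\,,\qquad n=k-j\,.
\ee
For each $n<N$, the sums in \eqref{loops} contain $N-1-n$ copies of $L_n$ and two copies of the integral $L_n':=L_{0n}$ with one end propagator. The only other term is $L_{0N}$. We may extend the sums over $n$ to infinity using \eqref{factorial}, so that at fixed $\kappa,\gamma>0$
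\be\label{edge}
\cF_N=(N-1)\,F+F_{\rm edge}+O\!\left(\frac{N^2\,(4/\kappa)^N}{(N!)^2}\right),
\ee
where, with $W_n=\gamma+n^2\kappa/2$,
\be\label{series}
F=-\gamma\arccot\gamma+\Imag\sum_{n=1}^\infty\im^n\,W_nL_n\,,\qquad F_{\rm edge}=-1+\Imag\sum_{n=1}^\infty\im^n\,W_n\,(2L'_n-nL_n)\,.
\ee
Similarly, $H=\tfrac\kappa2\Imag\sum_n\im^nn^2L_n$. By \eqref{product}, the series for $F$ and $H$ converge uniformly as $\gamma\to0$, and their limits are the massless densities. The collinear divergence of a massless probe is confined to the end terms.

It remains to sum the series. Let
\be
r(t)=\frac{2}{\sqrt\kappa}\,\sin\frac{\sqrt\kappa\,t}{2}\,,
\ee
which satisfies $(r^{2n})''=2n(2n-1)\,r^{2n-2}-n^2\kappa\,r^{2n}$. Taking Laplace transforms and iterating,
\be
\int_0^\infty\!\ud t\,\e^{-2\mu t}\,r^{2n}=\frac{(2n)!}{2\mu}\prod_{j=1}^n\frac1{4\mu^2+j^2\kappa}\,,
\ee
which is the product in \eqref{product}. The $v_2$ integral is now $\int\ud v_2\,\e^{-2\mu t}=2\sqrt M K_1(2\sqrt M\,t)$, and hence
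\be\label{Ln-t}
L_n=\frac{4\sqrt M}{(n!)^2}\int_0^\infty\!\ud t\,K_1\big(2\sqrt M\,t\big)\,r(t)^{2n}\,.
\ee
Because $|r|\leq\min(t,2/\sqrt\kappa)$, we can sum under the integral, using
\be
\sum_{n\geq0}\frac{(\im r^2)^n}{(n!)^2}=I_0(2\omega r)\,,\qquad \frac\kappa2\sum_{n\geq0}n^2\,\frac{(\im r^2)^n}{(n!)^2}=\im\,\big(1-\cos\sqrt\kappa\,t\big)\,I_0(2\omega r)\,.
\ee
The $n=0$ term accounts for the first term of $F$ in \eqref{series}. Indeed, the integral of $4\sqrt MK_1(2\sqrt Mt)$ over $t>\eta$ is $2K_0(2\sqrt M\eta)$, whose imaginary part tends to $-\arg M=-\arccot\gamma$ as $\eta\to0$. Defining
\be
\cK_\kappa(t)=4\sqrt M\,K_1\big(2\sqrt M\,t\big)\,I_0\big(2\omega\,r(t)\big)\,,
\ee
we arrive at our main result:
\be\label{main}
\boxed{\;H=\int_0^\infty\!\ud t\,\big(1-\cos\sqrt\kappa\,t\big)\Real\cK_\kappa(t)\,,\qquad F=H+\gamma\int_0^\infty\!\ud t\,\Imag\cK_\kappa(t)\,.\;}
\ee
Both integrals converge absolutely for all $\kappa>0$ and $\gamma\geq0$. The expression for $F$ is \eqref{headline}, and inserting \eqref{main} into \eqref{density} gives the radiation density for either spin.

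\section{Limits of the radiation density}\label{sec:limits}

\subsection{Bethe-Heitler limit $\kappa\gg1$}

In \eqref{product} we have $|\mu|\geq\max(1,|v_2|)$ and $|4\mu^2+j^2\kappa|\geq4v_2^2+4\gamma+j^2\kappa$. The $j=1$ factor makes the $v_2$ integral $O(\kappa^{-1}\log\kappa)$. For $n\geq2$ the $j=n$ factor absorbs $W_n$, and the remaining factors make the sum over $n$ converge. Hence, uniformly in $\gamma$,
\be
F=\Big(\gamma+\frac\kappa2\Big)\Real\frac{4\arsinh\sqrt{\kappa/(4M)}}{\sqrt{\kappa(\kappa+4M)}}-\gamma\arccot\gamma+O\Big(\frac{\log\kappa}{\kappa}\Big)\,.
\ee
If $\gamma\to\infty$ with $\xi$ fixed, this tends to the single-kick result \eqref{F1}. If instead $\gamma$ is fixed,
\be
F=\log\frac{\kappa}{\sqrt{1+\gamma^2}}-\gamma\arccot\gamma+O\Big(\frac{\log\kappa}{\kappa}\Big)\,.
\ee
This confirms the logarithm of~\cite{AIK} and supplies its mass-dependent constant term.

\subsection{Weak kicks: $\kappa\ll1$ at fixed $\gamma$}\label{sec:weak}

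Expanding $r^{2n}$ in \eqref{Ln-t} and using $4\sqrt M\int_0^\infty\ud t\,t^{2k}K_1(2\sqrt Mt)=k!\,(k-1)!/M^k$, we have
\be\label{Ln-exp}
L_n=\frac1{nM^n}-\frac{n(n+1)\,\kappa}{12M^{n+1}}+\frac{n(n+1)^2(n+2)(5n-1)\,\kappa^2}{1440\,M^{n+2}}+O\!\left(\frac{n^9\kappa^3}{|M|^{n+3}}\right).
\ee
The remainder is bounded using \eqref{product}. Each factor $(1+j^2\kappa/4\mu^2)^{-1}$ has modulus at most one, so the $k^{\rm th}$ derivative of their product with respect to $\kappa$ is $O(n^{3k}|\mu|^{-2k})$. The $v_2$ integral is then estimated with $|\mu|^2\geq\max(|M|,v_2^2)$.

Fix any $\gamma_0>0$ and let $\gamma\geq\gamma_0$. Then $|M|$ is bounded away from $1$, and \eqref{Ln-exp} can be summed over $n$ together with its remainder. At order $\kappa^0$ the sum in \eqref{series} gives $\gamma\Imag\log(M/\gamma)$, which cancels $-\gamma\arccot\gamma$. The higher orders follow from
\be
\sum_{n\geq1}n(n+1)\cdots(n+k-1)\Big(\frac{\im}{M}\Big)^n=\frac{\im\,k!\,M^k}{\gamma^{k+1}}\,,
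\ee
which yields
\be
\begin{split}
F&=\Real\left[\frac{\kappa M}{3\gamma^2}-\kappa^2\left(\frac{7M^3}{12\gamma^5}-\frac{11M^2}{15\gamma^4}+\frac{M}{5\gamma^3}\right)\right]+O(\xi^6)\,,\\
H&=\Real\left[\frac{\kappa M}{2\gamma^2}-\kappa^2\left(\frac{M^3}{\gamma^5}-\frac{5M^2}{4\gamma^4}+\frac{M}{3\gamma^3}\right)\right]+O(\xi^6)\,.
\end{split}
\ee
Taking the real parts, we find, uniformly for $\gamma\geq\gamma_0$,
\be\label{weak}
F=\frac{\xi^2}{3}+\left(\frac{61}{60\gamma^2}-\frac1{20}\right)\xi^4+O(\xi^6)\,,\qquad H=\frac{\xi^2}{2}+\left(\frac{7}{4\gamma^2}-\frac1{12}\right)\xi^4+O(\xi^6)\,.
\ee
Comparison with \eqref{F1} shows that the density tends to its BH value in this regime. Moreover, the first interference correction, $61\xi^4/(60\gamma^2)$, is \emph{positive}.

\subsection{LPM limit $\kappa\ll1$, uniformly in $\gamma$}

The expansion \eqref{weak} fails when $\gamma$ is also small. To cover this region, let $\kappa\leq1$ and $0\leq\gamma\leq1$, and define
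\be
\epsilon=\Big(\frac\kappa4\Big)^{1/3}\,,\qquad z=\frac\gamma\epsilon\,,\qquad \tau=\omega\,\epsilon\,t\,,\qquad \psi=z\tau+\frac{\tau^3}{3}\,.
\ee
We factorise the kernel as $\cK_\kappa=\cK_0\,\cR$, where $\cK_0$ has $r=t$ and $\cR=I_0(2\omega r)/I_0(2\omega t)$. For $\gamma>0$ we have $\int\ud t\,\Imag\cK_0=0$. To see this, let $\kappa\to0$ in \eqref{main}: $F-H$ vanishes by \eqref{weak}, and dominated convergence applies because $|I_0(2\omega r)|\leq\e^{\sqrt2\,t}$ while $2\Real\sqrt M>\sqrt2$. We may therefore replace $\cK_\kappa$ by $\cK_0(\cR-1)$ in the second integral of \eqref{main}.

At fixed $\tau$ and $z$, the three ingredients of the integrands have the expansions
\be\label{expansions}
\cK_0\simeq\frac{\e^{\im z\tau}}{t}(1+\epsilon R_0)\,,\qquad \cR\simeq\e^{\im\tau^3/3}(1+\epsilon R_1)\,,\qquad \im\big(1-\cos\sqrt\kappa\,t\big)\simeq2\epsilon\tau^2\Big(1+\frac{\im\epsilon\tau^2}{3}\Big),
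\ee
where
\be
R_0=\frac14\Big(\frac1\tau-\im z-z^2\tau\Big)\,,\qquad R_1=-\frac{\im\tau^2}{12}-\frac{\tau^5}{60}\,.
\ee
These are derived in Appendix~\ref{app}, where we also show that using them under the integrals costs an error
\be\label{error}
\mathcal E=O\!\left(\kappa\,\log\Big(2+\frac{1}{\gamma+\epsilon}\Big)\right)
\ee
with an absolute constant. The result, with integrals along the ray $\arg\tau=\pi/4$, is
\begin{align}
H&=\Imag\int\!\ud\tau\,\e^{\im\psi}\left[2\epsilon\tau+\frac{\epsilon^2}{2}\Big(1-\im z\tau-z^2\tau^2+\im\tau^3-\frac{\tau^6}{15}\Big)\right]+\mathcal E\,,\label{H-ray}\\
F-H&=\epsilon z\,\Imag\int\frac{\ud\tau}{\tau}\Big[\big(\e^{\im\psi}-\e^{\im z\tau}\big)(1+\epsilon R_0)+\epsilon R_1\e^{\im\psi}\Big]+O(\kappa)\,.\label{G-ray}
\end{align}

These are Airy-type integrals: $\int\ud\tau\,\e^{\im\psi}=\pi\Ai(z)+\im\Upsilon(z)$, where $\Upsilon=\pi\Gi$ and $\Gi$ is the Scorer function~\cite[\S9.12]{DLMF}. Each factor of $\im\tau$ acts as $\ud/\ud z$. From $\Upsilon''=z\Upsilon-1$ we have
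\be
\Upsilon'''=\Upsilon+z\Upsilon'\,,\qquad\Upsilon^{(4)}=2\Upsilon'+z\Upsilon''\,,\qquad\Upsilon^{(6)}=4\Upsilon+6z\Upsilon'+z^2\Upsilon''\,,
\ee
which suffice to evaluate \eqref{H-ray}.

In \eqref{G-ray}, the imaginary part of the leading integral has $z$-derivative $\pi\Ai$ and vanishes at large $z$. It therefore equals $-\pi\Ai_1(z)$, where $\Ai_1(z)=\int_z^\infty\ud u\Ai(u)$. At the next order we write $4R_0\e^{\im z\tau}/\tau=-(\e^{\im z\tau}/\tau)'-z^2\e^{\im z\tau}$ and integrate by parts. The coefficient of $\epsilon^2z$ is then
\be
\frac{\Upsilon'}{4}-\frac{z^2}{4}\Big(\Upsilon-\frac1z\Big)-\frac{\Upsilon'}{12}-\frac{\Upsilon^{(4)}}{60}=\frac2{15}\big(\Upsilon'-2z\Upsilon''\big)\,.
\ee
Collecting terms,
\be\label{LPM}
F=\epsilon\,\cA_F(z)+\epsilon^2\,\cS_F(z)+\mathcal E\,,\qquad H=\epsilon\,\cA_H(z)+\epsilon^2\,\cS_H(z)+\mathcal E\,,
\ee
in which
\be\label{AS}
\begin{aligned}
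\cA_F&=-2\pi\Ai'-\pi z\Ai_1\,,&\qquad\cS_F&=\tfrac2{15}\big(\Upsilon-5z\Upsilon'+2z^2\Upsilon''\big)\,,\\
\cA_H&=-2\pi\Ai'\,,&\cS_H&=\tfrac2{15}\big(\Upsilon-6z\Upsilon'+4z^2\Upsilon''\big)\,.
\end{aligned}
\ee
At large $z$ the Airy terms are exponentially small, whereas $\Upsilon=z^{-1}+2z^{-4}+\dots$ gives
\be\label{tails}
\epsilon^2\cS_F=\frac{\kappa}{3\gamma}+\frac{61\kappa^2}{60\gamma^4}+\dots\,,\qquad\epsilon^2\cS_H=\frac{\kappa}{2\gamma}+\frac{7\kappa^2}{4\gamma^4}+\dots\,.
\ee
All four coefficients agree with \eqref{weak}, which was obtained by a different expansion.

In fact the two terms in \eqref{LPM} describe the entire small $\kappa$ regime, for every mass:
\be\label{uniform}
\lim_{\kappa\to0}\ \sup_{\gamma\geq0}\left|\frac{F(\kappa,\gamma)}{\epsilon\,\cA_F(z)+\epsilon^2\,\cS_F(z)}-1\right|=0\,,
\ee
and the same holds for $H$. To prove this, note that $\cA_F>0$ for $z\geq0$, since $-\Ai'(z)=\int_z^\infty\ud u\,u\Ai(u)>z\Ai_1(z)$. Also $\cS_F\sim4/(3z)$ at large $z$. For small $\epsilon$ the denominator in \eqref{uniform} therefore exceeds a positive multiple of $\epsilon^2/(1+z)=\kappa/(4\delta)$, where $\delta=\gamma+\epsilon$. By \eqref{error}, the relative error for $\gamma\leq\gamma_0$ is $O(\delta\log(2+1/\delta))$, which is as small as we like once $\gamma_0$ and $\kappa$ are small. For $\gamma\geq\gamma_0$, equations \eqref{weak} and \eqref{tails} show that numerator and denominator are both $\frac{\kappa}{3\gamma}(1+o(1))$, uniformly as $\kappa\to0$. This establishes \eqref{uniform}, and the argument for $H$ is identical.

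Setting $z=0$ in \eqref{LPM} gives the density for massless probes,
\be\label{massless}
F=H=\frac{2\pi}{\Gamma(\frac13)}\Big(\frac{\kappa}{12}\Big)^{1/3}+\frac{\Gamma(\frac13)}{15}\Big(\frac\kappa{12}\Big)^{2/3}+O\Big(\kappa\log\frac1\kappa\Big)\,,\qquad\kappa\to0\,.
\ee
The leading exponent is that of~\cite[Sec.~5.2]{AIK}, although the coefficient given there is twice ours. Massive probes obey the same leading law as $s\to0$, since $z\propto s^{2/3}$ in that limit.

\subsection{Comparison with constant crossed fields}

The mean field of the train is $eE=|\sfa|/\lambda$, with quantum parameter $\chi=|\sfa|\,p_+/(\lambda m^3)$~\cite{AIK}. In these terms $z^{3/2}=s/(\chi(1-s))$, and the Airy part of \eqref{LPM} contributes
\be\label{CCF}
\frac{\ud^2\avg{\mathbb P}}{\ud x^-\ud s}\bigg|_{\rm Airy}=-\frac{\alpha\,m^2}{p_+}\left[\Ai_1(z)+\frac2z\Big(1+\frac{\sigma s^2}{1-s}\Big)\Ai'(z)\right].
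\ee
This is exactly the CCF emission rate for either spin~\cite{Ritus}. The limit $\lambda\to0$ at fixed $E$ and $s$ sends $\epsilon\to0$ at fixed $z$, so a dense train reproduces the CCF for \emph{every} $\chi$, with a relative correction linear in $\lambda$.

In particular, the mismatches in prefactor reported in~\cite[Sec.~5.3]{AIK} are absent. The massless one is the factor of two noted above. In the massive case, the small $\chi$ limit of \eqref{CCF} at $\sigma=0$ carries the numerical coefficient $\tfrac12$ found there for IPWs, rather than the $\tfrac23$ quoted for the CCF.

We can now also locate \eqref{AIK-exp}. Since $\cA_F\sim\tfrac12\sqrt\pi\,z^{1/4}\exp(-\tfrac23z^{3/2})$, it is the large $z$ tail of $\epsilon\cA_F$ alone. Its derivation replaces the shift $\sfv\to\sfv+\sfh$ by a first derivative. This makes the probe momentum grow linearly in time, and so removes the fluctuations in the number of kicks. The neglected terms are small only by powers of $\kappa$, and cannot be dropped against an exponentially small result. They produce the shot-noise term $\epsilon^2\cS_F$.

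For comparison, isotropic scattering superposed on a constant field gives, in place of $\cS_F$, a multiple of $3\Upsilon-5z\Upsilon'+z^2\Upsilon''$~\cite[Eq.~(A.2)]{BKcrystal}. In the train, the fluctuations lie entirely along the mean field.

Finally, consider the shape of the spectrum for $\xi\ll1$ and $\kappa\ll1$. Using $\epsilon=\xi\sqrt z/2$, the ratio to the BH result is
\be
\frac{F}{\cF_1}\simeq\frac{3\sqrt z}{2\xi}\,\cA_F(z)+\frac{3z}{4}\,\cS_F(z)\,.
\ee
There is LPM suppression only for $z\lesssim\xi^2$. At $z\sim1$ the kicks add coherently, and the density is enhanced by a factor of order $1/\xi$. It then falls according to \eqref{AIK-exp}, but only until $\tfrac23z^{3/2}\simeq\log(1/\xi)$, after which it levels off at the BH value.

\section{Conclusions}\label{sec:concs}

We have computed the spectrum radiated by scalar and Dirac particles in a Poisson train of identical impulsive plane waves, without restriction on the parameters. The finite train is given by \eqref{loops} and \eqref{reduction}--\eqref{bubble}. Its spectrum splits into bulk and edge terms up to a factorially small remainder \eqref{edge}, and the bulk density is the single integral \eqref{main}. This is a model with discrete collisions in which the whole crossover from independent to coherent emission is explicit.

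The solution confirms the Bethe-Heitler logarithm and the exponent $\tfrac13$ of~\cite{AIK}, and makes the correspondence with constant crossed fields observed there exact. It also shows that the exponential suppression for massive probes has to be replaced by the uniform law \eqref{uniform}. By \eqref{bounds}, no other profile or probability density of separations can suppress the spectrum at fixed $\gamma>0$ by more than a constant factor relative to BH.

The closed form for the density relies on the kicks being equal and the separations exponential, and we have not obtained one for sourced shocks. The loop representation \eqref{loops} does hold for arbitrary kicks, and is a natural starting point for trains of fluctuating strength or polarisation. It would also be interesting to apply these methods to pair production, where one expects shot noise to compete in a similar way with the non-perturbative rate at small $\chi$.

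\appendix
\section{Error estimates in the LPM limit}\label{app}

Here we justify \eqref{expansions}--\eqref{G-ray}. Throughout, $0<\kappa\leq1$, $0\leq\gamma\leq1$ and $\delta=\gamma+\epsilon$. All implied constants are absolute, and $c>0$ is an absolute constant which may decrease from line to line. This allows polynomials in $\gamma t$ and $\epsilon t$ to be absorbed into $\e^{-c\gamma t}$ and $\e^{-c\epsilon t}$.

For $t\leq1$ we have $\cK_0=O(1/t)$, $\cR-1=O(\kappa t^3)$ and $1-\cos\sqrt\kappa\,t=O(\kappa t^2)$. The exact integrands are then $O(\kappa)$, and by inspection so are those of \eqref{H-ray} and \eqref{G-ray}, written as integrals over $t$. It remains to treat $t\geq1$.

\paragraph{The factor $\cK_0$.} Put $\beta=\sqrt{1-\im\gamma}$, so that $\sqrt M=\omega\beta$. The large-argument expansions of $K_1$ and $I_0$~\cite[\S10.40]{DLMF} give
\be
\cK_0=\frac{\sqrt\beta}{t}\,\e^{2\omega(1-\beta)t}\left[1+\frac{1+3/\beta}{16\,\omega t}+O(t^{-2})\right].
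\ee
The exponential has modulus at most $\e^{-\gamma t/2}$, because $2\Real\sqrt M\geq\sqrt{2(1+\gamma)}\geq\sqrt2+\gamma/2$, and the same bound holds for $\e^{\im z\tau}$. We will use the elementary inequality
\be\label{exp-ineq}
\big|\e^{A+B}-\e^A(1+B)\big|\leq\tfrac12|B|^2\max\big(|\e^A|,|\e^{A+B}|\big)\,.
\ee
Taking $A=\im z\tau$ and inserting $\beta=1-\im\gamma/2+\gamma^2/8+O(\gamma^3)$, we obtain
\be\label{est-a}
\cK_0=\frac{\e^{\im z\tau}}{t}\,(1+\epsilon R_0)+O\big(t^{-3}\e^{-c\gamma t}\big)\,.
\ee

\paragraph{The factor $\cR$.} Suppose first that $\sqrt\kappa\,t\leq1$, so that $t/2\leq r\leq t-c\kappa t^3$. On the ray $\arg u=\pi/4$ the function $I_0(2u)$ has no zeros, and its logarithmic derivative is $2-1/(2u)+O(|u|^{-2})$. Integrating from $\omega t$ to $\omega r$,
\be
\log\cR=2\omega(r-t)-\frac12\log\frac rt+O(\kappa t)=\frac{\im\tau^3}{3}+\epsilon R_1+O\big(\kappa t\,(1+\kappa t^3)^2\big)\,.
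\ee
Both $\cR$ and $\e^{\im\tau^3/3}$ are $O(\e^{-c\kappa t^3})$, and $\kappa t^3\geq\epsilon t-1$. Hence \eqref{exp-ineq} gives
\be\label{est-b}
\cR=\e^{\im\tau^3/3}(1+\epsilon R_1)+O\big(\kappa t\,\e^{-c\epsilon t}\big)\,.
\ee
If instead $\sqrt\kappa\,t\geq1$, then $|r|\leq2t\sin\frac12<0.96\,t$ and $\kappa t^3\geq t$. Both $\cR$ and its approximation are then $O(\e^{-ct})$. Since $\kappa t\geq1/t$ in this range, \eqref{est-b} continues to hold. It follows that $\cR=O(\e^{-c\epsilon t})$ and $\cR-1=O(\kappa t^3)$ for all $t\geq1$.

\paragraph{The integrals.} Consider first $\cK_0(\cR-1)$. There are three discarded pieces: the remainder in \eqref{est-a} times $\cR-1$; the remainder in \eqref{est-b} times the main term of \eqref{est-a}; and the cross term $\epsilon^2R_0R_1\e^{\im\psi}/t$. Each is $O(\kappa\,\e^{-c\gamma t})$. Multiplying by $\gamma$ and integrating over $t$ gives the error $O(\kappa)$ in \eqref{G-ray}.

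For $H$ we also need Taylor's theorem for the cosine, which for all $t$ gives
\be
\im\big(1-\cos\sqrt\kappa\,t\big)=2\epsilon\tau^2\Big[1+\frac{\im\epsilon\tau^2}{3}+O(\kappa^2t^4)\Big]\,,\qquad|2\epsilon\tau^2|=\frac{\kappa t^2}{2}\,.
\ee
Each of the corrections $\epsilon R_0$, $\epsilon R_1$ and $\epsilon\tau^2$ is $t^{-1}$ times a polynomial in $\gamma t$ and $\epsilon t$. The remainders $\kappa t$ and $\kappa^2t^4$ are $t^{-2}$ times such polynomials. Every term discarded in \eqref{H-ray} is therefore $O(\kappa\,t^{-1}\e^{-c\delta t})$. Its integral over $t\geq1$ is $O(\kappa\log(2+1/\delta))$, which is \eqref{error}.

\begin{thebibliography}{99}

\bibitem{BH} H.~Bethe and W.~Heitler, \emph{On the stopping of fast particles and on the creation of positive electrons}, Proc. Roy. Soc. Lond. A \textbf{146} (1934) 83.

\bibitem{LP} L.~D.~Landau and I.~Pomeranchuk, \emph{Limits of applicability of the theory of bremsstrahlung electrons and pair production at high energies}, Dokl. Akad. Nauk Ser. Fiz. \textbf{92} (1953) 535.

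\bibitem{Migdal} A.~B.~Migdal, \emph{Bremsstrahlung and pair production in condensed media at high energies}, Phys. Rev. \textbf{103} (1956) 1811.

\bibitem{BDMPS} R.~Baier, Y.~L.~Dokshitzer, A.~H.~Mueller, S.~Peign\'e and D.~Schiff, \emph{The Landau-Pomeranchuk-Migdal effect in QED}, Nucl. Phys. B \textbf{478} (1996) 577 [hep-ph/9604327].

\bibitem{Zakharov} B.~G.~Zakharov, \emph{Fully quantum treatment of the Landau-Pomeranchuk-Migdal effect in QED and QCD}, JETP Lett. \textbf{63} (1996) 952 [hep-ph/9607440].

\bibitem{BK} V.~N.~Baier and V.~M.~Katkov, \emph{The theory of the Landau, Pomeranchuk, Migdal effect}, Phys. Rev. D \textbf{57} (1998) 3146 [hep-ph/9709214].

\bibitem{AIK} T.~Adamo, A.~Ilderton and H.~Kingham, \emph{Radiation from scattering on multiple shockwaves}, arXiv:2611.15468.

\bibitem{Ilderton} A.~Ilderton, \emph{Exact results for scattering on ultrashort plane wave backgrounds}, Phys. Rev. D \textbf{100} (2019) 125018 [arXiv:1909.02484].

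\bibitem{BKS} V.~N.~Baier, V.~M.~Katkov and V.~M.~Strakhovenko, \emph{Electromagnetic Processes at High Energies in Oriented Single Crystals}, World Scientific, 1998.

\bibitem{BKcrystal} V.~N.~Baier and V.~M.~Katkov, \emph{Coherent and incoherent radiation from high-energy electron and the LPM effect in oriented single crystal}, hep-ph/0512002.

\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, \texttt{https://dlmf.nist.gov/}.

\bibitem{BKSoper} J.~D.~Bjorken, J.~B.~Kogut and D.~E.~Soper, \emph{Quantum electrodynamics at infinite momentum: scattering from an external field}, Phys. Rev. D \textbf{3} (1971) 1382.

\bibitem{LB} G.~P.~Lepage and S.~J.~Brodsky, \emph{Exclusive processes in perturbative quantum chromodynamics}, Phys. Rev. D \textbf{22} (1980) 2157.

\bibitem{KT} G.~K\"all\'en and J.~Toll, \emph{Special class of Feynman integrals in two-dimensional space-time}, J. Math. Phys. \textbf{6} (1965) 299.

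\bibitem{Weinberg} S.~Weinberg, \emph{Infrared photons and gravitons}, Phys. Rev. \textbf{140} (1965) B516.

\bibitem{Ritus} V.~I.~Ritus, \emph{Quantum effects of the interaction of elementary particles with an intense electromagnetic field}, J. Russ. Laser Res. \textbf{6} (1985) 497.

\end{thebibliography}

\end{document}
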